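\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ini}{in}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}

\title[Noether numbers for elementary abelian $p$-groups]
{The optimal degree bound for invariants of symmetric powers of two-dimensional modular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 20C20}
\keywords{modular invariant theory, Noether number, elementary abelian $p$-groups, symmetric powers, coinvariants}

\begin{document}

\begin{abstract}
Let $W$ be a faithful two-dimensional representation, in characteristic $p$, of an elementary abelian group $E$ of order $q=p^n$. Elmer showed that for $m<p$ the invariants of $E$ on $S^m(W)$ are generated in degrees at most $2q-3$. We show that this bound is never attained when $n\ge2$, and we find the optimal bound for every $q$. For $p\ge7$ it is $2q-3-(1+p+\dots+p^{n-2})$. We compute the Noether number of $S^m(W)$ exactly when $m\le4$, when $m$ divides $p-1$, and when $n=2$. In all other cases we determine it with an error less than $q/p^2$. The upper bounds use invariants obtained by dividing an infinitesimal transfer by a power of $p$. The lower bounds come from rational approximation of powers of $1+z$.
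\end{abstract}

\maketitle

\section{Introduction}
\subsection{Degree bounds in modular invariant theory}

Let $V$ be a finite-dimensional representation of a finite group $G$ over a field $\kk$, and write $\kk[V]=S(V^*)$. The \emph{Noether number} $\beta(\kk[V]^G)$ is the largest degree occurring in a minimal homogeneous generating set of the algebra of invariants. It is at most $|G|$ when $|G|$ is invertible in $\kk$, by theorems of Noether, Fleischmann \cite{Fl} and Fogarty \cite{Fo}. In any characteristic it is at most $\max(|G|,(|G|-1)\dim V)$, by a theorem of Symonds \cite{Sy}.

Exact values are scarce in the modular case. For the cyclic group of order $p$ they were found by Fleischmann, Sezer, Shank and Woodcock \cite{FSSW}. In particular, every indecomposable module of dimension at least four has Noether number $2p-3$. The indecomposable modules for this group are symmetric powers of the two-dimensional one, which suggests the following setting.

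Throughout, $\kk$ is an infinite field of characteristic $p$, $E$ is an elementary abelian group of order $q=p^n$, and $W$ is a faithful $\kk E$-module of dimension two. For $1\le m<p$ we put
\[\beta_m=\beta(\kk[S^m(W)]^E).\]
Campbell, Shank and Wehlau \cite{CSW} computed the invariants for $m=1,2$; in both cases $\beta_m=q$. For larger $m$ the best bound known to us is the following \cite[Theorem~1.1]{El}.

\begin{Theorem}[Elmer]
For $1\le m<p$ one has $\beta_m\le 2q-3$.
\end{Theorem}

By \cite{FSSW} this is sharp when $n=1$ and $m\ge3$. We show that it is sharp for no non-cyclic group, and we find the bound which replaces it.

\begin{Theorem}\label{thm:optimal}
Let $n\ge2$. For every choice of $W$,
\[\max_{1\le m<p}\beta_m=
\begin{cases}
q& p=2,3,\\
2q-q/5-1& p=5,\\
2q-3-(1+p+\dots+p^{n-2})& p\ge7,
\end{cases}\]
and the maximum is attained at $m=p-1$.
\end{Theorem}

\subsection{Individual symmetric powers}

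Theorem \ref{thm:optimal} follows from a finer statement. In contrast with the cyclic case, $\beta_m$ continues to depend on $m$ beyond $m=3$.

\begin{Theorem}\label{thm:main}
Let $n\ge2$ and $3\le m<p$.
\begin{enumerate}
\item[(i)] If $m=3$ or $m=4$, then $\beta_m=2q-q/p-1$.
\item[(ii)] If $m\ge5$, and either $n=2$ or $m$ divides $p-1$, then
\[\beta_m=2q-3-\left\lceil\frac{q/p-1}{m}\right\rceil.\]
\item[(iii)] In all remaining cases,
\[2q-3-\left\lceil\frac{p-1}{m}\right\rceil p^{n-2}\ \le\ \beta_m\ \le\ 2q-3-\left\lfloor\frac{p-1}{m}\right\rfloor(1+p+\dots+p^{n-2}).\]
\end{enumerate}
The same statements hold for the top degree of the algebra of coinvariants.
\end{Theorem}

The two sides in (iii) differ by less than $q/p^2$. We do not determine the exact value in that case.

\subsection{Structure of the paper}

In section \ref{sec:kernel} we compare the invariants of $E$ with those of the $n$th Frobenius kernel of the additive group. As in \cite{FSSW} and \cite{El}, upper bounds for $\beta_m$ are reduced to upper bounds for the degrees of coinvariants. Section \ref{sec:upper} establishes the latter. Section \ref{sec:lower} shows that certain monomials cannot occur in an invariant; the counting argument there is the one behind the Mason--Stothers theorem, which Monsky \cite{Mo} applied in a similar way to prove Han's theorem on syzygy gaps. The two theorems are deduced in section \ref{sec:apps}. There, as in the work of Shank and Wehlau \cite{SW} on cyclic groups, the lower bound is obtained by showing that an explicit transfer is indecomposable.

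\section{Additive subgroups and Frobenius kernels}\label{sec:kernel}

\subsection{Notation}

Extending scalars does not change Noether numbers, so we assume that $\kk$ is algebraically closed. We also assume $3\le m<p$, and we put $P=q/p$.

A triangular basis of $W$ identifies $E$ with a subgroup of $(\kk,+)$. Then $V=S^m(W)$ is the space of polynomials $\sum_{i=0}^m x_iX^i$, on which $E$ acts by translating $X$. Put
\[R=\kk[V]=\kk[x_0,\dots,x_m],\qquad A=\kk[x_1,\dots,x_m],\qquad \fm=A_+ .\]
A bar denotes the substitution $x_0=0$, and $I^{[Q]}$ denotes a Frobenius power of an ideal $I$. Translation by an indeterminate $t$ gives a homomorphism
\[\tau:R\to R[t],\qquad \tau x_i=\sum_{k\ge i}\binom ki x_kt^{k-i},\qquad \tau F=\sum_{i\ge0}(\partial_iF)\,t^i .\]
It is defined over $\mathbb Z$, and $\partial_i\partial_k=\binom{i+k}i\partial_{i+k}$. We write
\[f=\tau x_0=\sum_{i=0}^m x_it^i,\qquad g=\bar f=\sum_{i=1}^m x_it^i,\]
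so that $\overline{\tau x_i}=g^{(i)}/i!$, with derivatives taken in $t$. The symbol $[t^i]$ extracts the coefficient of $t^i$.

A polynomial $F$ lies in $R^E$ if and only if $\tau F-F$ vanishes for all $t\in E$. The invariants of the $n$th Frobenius kernel form the ring
\[R^{(n)}=\{F\in R:\ \partial_iF=0\text{ for }0<i<p^n\}.\]
Besides the usual degree we use the \emph{weight}, for which $x_i$ has weight $i$ and $t$ has weight $-1$. It is preserved by $\tau$. The nonzero component of $F$ of least weight is denoted by $\ini(F)$, and \emph{bihomogeneous} means homogeneous for both degree and weight.

We use two standard facts about a nontrivial finite subgroup $H$ of $(\kk,+)$; see \cite[Lemma~3.2, Corollary~3.3]{El}. The polynomial $T_H(t)=\prod_{\alpha\in H}(t-\alpha)$ is a linear combination of the powers $t^{p^i}$. Also
\begin{equation}\label{powersums}
\sum_{\alpha\in H}\alpha^i=0\quad(0\le i<|H|-1),\qquad \sum_{\alpha\in H}\alpha^{|H|-1}\ne0 .
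\end{equation}

Finally, for $F\in R_d$ let
\begin{equation}\label{roots}
\Phi_F(\xi_1,\dots,\xi_m)=F\Big(\prod_{i=1}^m(X+\xi_i)\Big).
\end{equation}
By the fundamental theorem on symmetric polynomials, this identifies $R_d$ with the symmetric polynomials of degree at most $d$ in each $\xi_i$. (It is a form of Hermite reciprocity; compare \cite{MW}.) Weight $w$ corresponds to total degree $md-w$, and $\tau$ corresponds to the simultaneous translation $\xi_i\mapsto\xi_i+t$.

\subsection{Initial forms of invariants}

\begin{Lemma}\label{lem:components}
Let $F\in R^E$, and let $w$ be the weight of $\ini(F)$. Every component of $F$ of weight less than $w+q-P$ lies in $R^{(n)}$.
\end{Lemma}

\begin{proof}
Write $\tau F-F=T_E(t)\,G$. Since $\ini(T_E)=t^q$, all terms of $G$ have weight at least $w+q$. All terms of $T_E-t^q$ have weight at least $-P$. Hence the components of $\tau F-F$ of weight less than $w+q-P$ are divisible by $t^q$.
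\end{proof}

We need a partial converse.

\begin{Lemma}\label{lem:lift}
Each nonzero polynomial of either of the following types is $\ini(F)$ for some homogeneous $F\in R^E$:
\begin{enumerate}
\item[(i)] $(\partial_{p^{n-l}-1}h)^{p^l}$, where $h$ is a monomial and $0\le l<n$;
\item[(ii)] a bihomogeneous element of $R^{(n)}$ of degree $d$, where $q-P\le d<q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $h$ have weight $w$. Choose $H\le E$ of order $p^l$ and put $G=\prod_{\eta\in H}\eta\cdot h$. Then $\tau G=\prod_{\eta\in H}(\tau h)(t+\eta)$ is unchanged by translating $t$ by an element of $H$, so $\tau G=\sum_iG_i\,T_H(t)^i$ with $G_i\in R$. Now $\ini(\tau G)=(\tau h)^{p^l}$ and $\ini(T_H)=t^{p^l}$. Therefore $G_i$ is $(\partial_ih)^{p^l}$ plus terms of weight greater than $p^l(w+i)$. The relative transfer of $G$ is
\[\Tr_H^E(G)=\sum_iG_i\sum_{\alpha\in T_H(E)}\alpha^i ,\]
and the claim follows from \eqref{powersums} for the group $T_H(E)$, which has order $p^{n-l}$.

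(ii) Let $\mathcal D$ be the Hopf algebra with basis $\partial_0,\dots,\partial_{q-1}$. The map
\[\iota:\kk E\to\mathcal D,\qquad \alpha\mapsto\sum_{i<q}\alpha^i\partial_i\]
is a homomorphism of augmented algebras. It is bijective by the Vandermonde determinant.

Let $U_d$ be the space of polynomials in $\xi$ of degree at most $d$. Put $M=U_d^{\otimes m}$ and $M'=(U_{q-1}/U_d)^{\otimes m}$. Both $\kk E$ and $\mathcal D$ act on these spaces through translation. The $m$th tensor power of the complex $U_{q-1}\to U_{q-1}/U_d$ gives an exact sequence
\[0\to M\to C_0\to\dots\to C_{m-1}\to M'\to0 \]
for both algebras. Each $C_i$ is a sum of tensor products having $U_{q-1}$ as a factor. Since $U_{q-1}$ is free over both Hopf algebras, so is each $C_i$.

As $m(q-2-d)<q$, the operators $\partial_i$ with $i\ge q$ kill $M'$. Thus the two module structures on $M'$ correspond under $\iota$. By Schanuel's lemma and the Krull--Schmidt theorem, the two structures on $M$ become isomorphic under $\iota$. In particular $\dim M^E=\dim M^{\mathcal D}$.

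Let $Y$ be a graded translation-stable subspace of $M$. The forms of highest degree of the elements of $Y^E$ span a space of dimension $\dim Y^E$, and they lie in $Y^{\mathcal D}$ by the argument of Lemma \ref{lem:components}. So $\dim Y^E\le\dim Y^{\mathcal D}$. Since $m<p$, symmetrisation and \eqref{roots} give a decomposition $M=R_d\oplus Y$ into two such subspaces. Equality of dimensions therefore holds for $R_d$, which proves (ii).
\end{proof}

\subsection{The Hilbert ideal}

Let $Z$ be the unipotent group of automorphisms $1+\sum_{r=1}^m c_r(d/dX)^r$ of $V$. It commutes with $E$. Put $y_i=(i+1)!\,x_{i+1}$ for $0\le i<m$, and $y_i=0$ for $i\ge m$. Then $Z$ acts on $A$ by the substitutions
\[y_i\mapsto y_i+\sum_{r\ge1}c_ry_{i+r}.\]
In this action, the coefficient of each monomial in the $c_r$ is an operator on $A$ which preserves degree and raises weight by a fixed amount. A subspace is $Z$-stable exactly when it is stable under these operators. The coefficient of $c_r$ is the derivation $\delta_r:y_i\mapsto y_{i+r}$.

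For $n\ge1$, let $\fa_n$ be the smallest $Z$-stable ideal of $A$ containing $x_m$ and containing $\bar G$ for every $G$ of type (i) or (ii) in Lemma \ref{lem:lift}. This ideal is bihomogeneous and does not depend on the subgroup $E$. The $p^r$th power of a polynomial of either type for $n-r$ is of the same type for $n$. Hence
\begin{equation}\label{frobenius}
\fa_{n-r}^{[p^r]}\subseteq\fa_n\qquad(0\le r<n).
\end{equation}

Let $\mathcal H=R^E_+R$ be the Hilbert ideal, so that $R/\mathcal H$ is the algebra of coinvariants. Let $\fh$ be the ideal of $A$ spanned by the initial forms of elements of $\mathcal H\cap A$. The use of derivatives with respect to $x_0$ in the next proof follows Elmer and Sezer \cite{ES}.

\begin{Prop}\label{prop:reduction}\leavevmode
\begin{enumerate}
\item[(i)] If $F\in R^E$ is homogeneous and $\ini(F)$ has positive weight, then $\overline{\ini(F)}\in\fh$.
\item[(ii)] We have $\fa_n\subseteq\fh$.
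\item[(iii)] If $A_{D}\subseteq\fh$ with $D\ge2$, then $\beta_m$ and the top degree of $R/\mathcal H$ are at most $q+D-2$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $d=\deg F$, and let $F_i$ be the $i$th Hasse derivative of $F$ with respect to $x_0$. Adding a constant to an element of $V$ commutes with $E$, so each $F_i$ is invariant. Also $F_d=0$, because $x_0^d$ does not occur in $F$. Hence $\bar F=\sum_{i<d}(-x_0)^iF_i$ lies in $\mathcal H\cap A$. Finally $\overline{\ini(F)}$ is either zero or $\ini(\bar F)$.

(ii) The ideal $\mathcal H\cap A$ is $Z$-stable. So is $\fh$, since the operators described above are homogeneous for the weight. It contains $x_m$. All polynomials in Lemma \ref{lem:lift} have positive weight, so (i) applies to them.

(iii) We have $A_D\subseteq\mathcal H$, since passing to initial forms preserves dimensions. The norm $N_E(x_0)=\prod_{\alpha\in E}\alpha\cdot x_0$ is monic of degree $q$ in $x_0$. Hence $R_d\subseteq\mathcal H$ for $d>q+D-2$.

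The transfer $\Tr^E=\sum_{\alpha\in E}\alpha$ is $R^E$-linear and kills constants, so it maps $\mathcal H$ into $(R^E_+)^2$. By \cite[Proposition~4.1]{El}, for $m<p$ the algebra $R^E$ is generated by $N_E(x_0)$, invariants of degree less than $q-m$, and elements of $\Tr^E(R)$. The bound on $\beta_m$ follows.
\end{proof}

\section{Coinvariants in high degree}\label{sec:upper}

In this section $m\ge5$, $n\geq1$, and $\kappa$ is a positive integer such that
\begin{equation}\label{hyp}
m\kappa\le p-1,\qquad\text{or}\qquad n\le2\ \text{ and }\ m(\kappa-1)\le p-2 .
\end{equation}
In either case $2\kappa\le p-1$. We put
\[j_r=\kappa\,\frac{p^{r-1}-1}{p-1},\qquad\text{so that}\qquad j_r=p^lj_{r-l}+j_{l+1}\quad(0\le l<r).\]
Our aim is to show that $\fa_n$ contains every form of degree $q-1-j_n$.

\subsection{Divided transfers}

Put $\sigma=p+\kappa-1$ and
\[\gamma=\sum_{\substack{b_1+\dots+b_m=\sigma\\ 0\le b_i<p}}\ \prod_{i=1}^m\frac{(x_it^i)^{b_i}}{b_i!}\ \in A[t].\]
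Let $\mathcal V_0=\{1\}$. For $l\ge1$, let $\mathcal V_l$ be the set of monomials
\[x_0^sx_1^{b}\quad\text{and}\quad x_0^sx_1^{b}x_i\qquad(0\le s<p^l,\ \ 0\le b\le j_{l+1},\ \ 1\le i\le m).\]
The operator $\partial_{q-1}$ is the transfer for the Frobenius kernel. We obtain new invariants by applying it over $\mathbb Z$ and dividing by a power of $p$.

\begin{Lemma}\label{lem:divided}
Let $0\le l\le n-2$ and $v\in\mathcal V_l$. Then
\[[t^{q-1}]\ \Big(g^{(p-2)P}\ \overline{\tau v}\ \prod_{r=l}^{n-2}\gamma^{p^r}\Big)\ \in\ \fa_n .\]
\end{Lemma}

\begin{proof}
Put $Q=p^l$ and $d=q-P+Q(j_{n-l}-1)$. The base $p$ digits of $d$ are $d_{n-1}=p-1$, $d_r=\kappa$ for $l<r<n-1$, $d_l=\kappa-1$, and $d_r=0$ for $r<l$. We claim that
\begin{equation}\label{tails}
m\,(d\bmod p^r)+\deg_t(\tau v)\le p^r-2\qquad(l<r\le n-1).
\end{equation}
For $n=2$ this reads $m(\kappa-1)\le p-2$. For $n>2$ we have $m\kappa\le p-1$. The first summand is then at most $p^r-(m+1)Q$, and the second is at most $m(Q-1)+mj_{l+1}+m-1\le(m+1)Q-2$. This proves \eqref{tails}.

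Work over $\mathbb Z$ and expand $f^d$ by the multinomial theorem. For $a=(a_0,\dots,a_m)$ with sum $d$, let
\[c_r=p^{-r}\Big(\sum_i(a_i\bmod p^r)-(d\bmod p^r)\Big)\]
be the carry into position $r$. By Kummer's theorem the multinomial coefficient $\binom da$ has $p$-adic valuation $\sum_{r\ge1}c_r$.

Suppose that $a$ contributes to $[t^{N-1}](f^d\tau v)$, and that $p^r\mid N$ with $l<r\le n-1$. If $c_r=0$, then $\sum_i i(a_i\bmod p^r)\le m(d\bmod p^r)$. By \eqref{tails}, $N-1$ is then congruent modulo $p^r$ to an integer in $[0,p^r-2]$, which is false. Hence
\begin{equation}\label{carries}
c_r\ge1\quad\text{whenever }l<r\le n-1\text{ and }p^r\mid N.
\end{equation}
Taking $N=q$ shows that
\[G=p^{-(n-1-l)}\,\partial_{q-1}(x_0^dv)\]
has integer coefficients.

Let $0<i<q$, and let $r$ be the $p$-adic valuation of $i$. The integer $\binom{q-1+i}{i}=\frac qi\binom{q-1+i}{i-1}$ is divisible by $p^{n-r}$. By \eqref{carries}, $\partial_{q-1+i}(x_0^dv)$ is divisible by $p^{\max(0,r-l)}$. So $\partial_i\partial_{q-1}(x_0^dv)$ is divisible by $p^{n-l}$, and $G$ reduces modulo $p$ to an element of $R^{(n)}$. It is bihomogeneous, of degree between $q-P$ and $q-P+j_n<q$. Thus $\bar G\in\fa_n$.

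It remains to compute $G$ modulo $p$. By \eqref{carries}, the only $a$ which contribute have $c_r=1$ for $l<r\le n-1$ and no other carries. Equivalently, the digits $a_{i,r}$ satisfy
\[\sum_ia_{i,r}=0\ \ (r<l),\qquad \sum_ia_{i,r}=\sigma\ \ (l\le r\le n-2),\qquad \sum_ia_{i,n-1}=p-2 .\]
If $N!$ has valuation $e$, then $N!/(-p)^e$ is congruent modulo $p$ to the product of the factorials of the digits of $N$ (see \cite{Gr}). So for these $a$,
\[p^{-(n-1-l)}\binom da\equiv(-1)^{n-1-l}\frac{\prod_rd_r!}{\prod_{i,r}a_{i,r}!}\pmod p .\]
Hence $\bar G$ is a nonzero scalar multiple of the polynomial in the statement.
\end{proof}

\subsection{Two lemmas on truncated polynomial rings}

The next two lemmas will control the factors $\overline{\tau v}$ and $\gamma$ respectively.

\begin{Lemma}\label{lem:horner}
Let $l\ge1$, $Q=p^l$ and $o=j_{l+1}$. Let $m\ge k_1\ge\dots\ge k_e\ge1$, and suppose that at least $o+m-1$ of these integers are $\ge3$. Put $M_r=x_{k_1}\cdots x_{k_r}$. Let $I$ be the ideal of $A$ generated by $\fm^{[Q]}$ and the monomials $M_rx_i$ with $0\le r<e$ and $i>k_{r+1}$. Then some $A$-linear combination $\Theta\in A_e[t]$ of the polynomials $\overline{\tau v}$, $v\in\mathcal V_l$, satisfies
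\[\Theta\equiv t^{e+o}M_e\pmod{I[t]}.\]
\end{Lemma}

\begin{proof}
Let $\mathcal L$ be the sum of $I[t]$ and the $A$-span of the $\overline{\tau v}$. Since $g^Q\in I[t]$, it contains $g^s(g')^b$ and $g^s(g')^bg^{(i)}$ for all $s\ge0$, $b\le o$ and $i\ge1$. It suffices to show that $t^{e+o}M_e\in\mathcal L$, for we may then take components of degree $e$.

Call a triple $(r,h,b)$ with $0\le b\le o$ \emph{good} if
\[t^ig^s(g')^{b'}M_r\in\mathcal L\qquad\text{for all }0\le i\le h,\ s\ge0,\ 0\le b'\le b .\]
The triple $(0,0,o)$ is good. Suppose that $(r,h,b)$ is good with $r<e$, and put $k=k_{r+1}$. Note that $M_rx_i\in I$ for $i>k$.

Consider $M_rg^{(k-h-1)}$ if $k\ge h+2$, and $M_rt^{h+1-k}g$ if $k\le h+1$. Its products with the $g^s(g')^{b'}$, $b'\le b$, lie in $\mathcal L$. Modulo $I[t]$ it is a nonzero scalar multiple of $t^{h+1}M_{r+1}$ plus an element of $\sum_{i\le h}At^iM_r$. Hence
\begin{equation}\label{move1}
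(r+1,h+1,b)\text{ is good.}
\end{equation}

Suppose moreover that $3\le k\le h+1$ and $b\ge1$, and consider
\[M_r\big(t^{h+3-k}g'-(k-1)t^{h+2-k}g\big).\]
Both displayed exponents of $t$ lie in $[0,h]$, so its products with the $g^s(g')^{b'}$, $b'\le b-1$, lie in $\mathcal L$. The terms in $t^{h+1}$ cancel. Modulo $I[t]$ it is therefore $t^{h+2}M_{r+1}$ plus an element of $\sum_{i\le h}At^iM_r$. Together with \eqref{move1} this shows that
\begin{equation}\label{move2}
(r+1,h+2,b-1)\text{ is good.}
\end{equation}

Starting from $(0,0,o)$, apply \eqref{move1} $m-1$ times. From then on $k\le h+1$, so by hypothesis we may apply \eqref{move2} $o$ times. Using \eqref{move1} for the remaining steps, we find that $(e,e+o,0)$ is good.
\end{proof}

A linear functional on $A_s$ is said to have weight $w$ if it vanishes on all monomials of weight different from $w$. We apply functionals to $A_s[t]$ coefficientwise.

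\begin{Lemma}\label{lem:digit}
Let $\epsilon\ge0$ be an integer with
\begin{equation}\label{digithyp}
2\kappa+\epsilon\le p-1,\qquad p\nmid 4\kappa+\epsilon-2,
\end{equation}
and put $s=2p-1-\kappa-\epsilon$. Let $\nu$ be a nonzero functional on $A_s$ of weight $w$, which vanishes on multiples of $x_1^p$ and satisfies $\nu\circ\delta_r=0$ for all $r\ge1$. Then:
\begin{enumerate}
\item[(i)] $\nu$ is determined up to a scalar by the residue of $w$ modulo $p$;
\item[(ii)] there are $u\in A_{s-\sigma}$ and $c\in\kk^*$ with $\nu(\gamma u)=c\,t^{s+\kappa}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\rho=s-p+1=p-\kappa-\epsilon$, so that $2\le\rho\le p-1$. For a tuple $a=(a_1,\dots,a_i)$ of positive integers with sum $w-s$, put
\[\phi(a)=\nu(y_0^{s-i}y_{a_1}\cdots y_{a_i}).\]
This function is symmetric, and vanishes for $i<\rho$. Writing $e_h$ for the unit vectors, the condition $\nu\circ\delta_r=0$ gives
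\begin{equation}\label{recursion}
(s-i)\,\phi(a,r)+\sum_{h=1}^i\phi(a+re_h)=0
\end{equation}
for $a$ of length $i<s$ and sum $w-s-r$. For $\rho\le i<s$ the coefficient $s-i$ is nonzero in $\kk$. So $\nu$ is determined by the values of $\phi$ on tuples of length $\rho$. We claim that these values are all equal.

Let $a$ have length $\rho-1$. Computing $\phi(a,r',r)=\phi(a,r,r')$ in two ways from \eqref{recursion} gives
\begin{equation}\label{symmetry}
\sum_h\phi(a+re_h,r')=\sum_h\phi(a+r'e_h,r).
\end{equation}
Constant functions satisfy \eqref{symmetry}. So it is enough to show that a symmetric solution $\psi$ is zero if it vanishes on $(1,\dots,1,w-s-\rho+1)$.

Suppose that $\psi$ vanishes on all tuples with at least $i$ entries equal to $1$, where $1\le i\le\rho-1$. Take $a=(1^i,a')$, where all entries of $a'$ are at least $2$. Since $i\ne0$ in $\kk$, equation \eqref{symmetry} reduces to
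\[\psi(1^{i-1},a',r+1,r')=\psi(1^{i-1},a',r,r'+1).\]
By repeated use of this identity we can reduce the last entry to $1$. Thus $\psi$ vanishes on tuples with $i-1$ entries equal to $1$, and the claim follows by descending induction.

Scale $\nu$ so that $\phi=1$ on tuples of length $\rho$. By \eqref{recursion}, $\phi=\rho$ on tuples of length $\rho+1$. Put $k=w-s-\rho\ge0$. As $\phi(1,\dots,1,k+1)\neq0$, we have $y_{k+1}\ne0$, so $k\le m-2<p$. Hence $w$ is determined by its residue, and (i) follows.

For (ii), note that $s-\sigma=p-2\kappa-\epsilon\ge1$, and take $u=y_0^{s-\sigma-1}y_k$. By weight, the only coefficient of $\gamma$ that contributes to $\nu(\gamma u)$ is that of $t^{\sigma+\rho}=t^{s+\kappa}$. Since $\sigma-\rho+1=2\kappa+\epsilon<p$, this coefficient is
\[\frac{y_0^{\sigma-\rho}(y_1/2)^\rho}{(\sigma-\rho)!\,\rho!}
+\frac{y_0^{\sigma-\rho+1}(y_1/2)^{\rho-2}(y_2/6)}{(\sigma-\rho+1)!\,(\rho-2)!}
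+\big(\text{a multiple of }y_0^{\sigma-\rho+2}\big).\]
If $k=0$, only the first term contributes, and its contribution is nonzero. If $k\ge1$, only the first two terms contribute, and together they give
\[\frac{(\sigma-\rho+1)+\frac23(\rho-1)}{2^\rho(\sigma-\rho+1)!\,(\rho-1)!}
=\frac{4\kappa+\epsilon-2}{3\cdot2^\rho(\sigma-\rho+1)!\,(\rho-1)!}\ne0 .\qedhere\]
\end{proof}

\subsection{The main estimate}

\begin{Prop}\label{prop:upper}
Assume \eqref{hyp}. Then $A_{q-1-j_n}\subseteq\fa_n$.
\end{Prop}

\begin{rem}
We shall suppose that a nonzero functional kills $\fa_n$ in this degree, and sort its monomials by the base $p$ digits of their exponents. An extreme part of the functional then splits into factors. Lemma \ref{lem:digit} deals with the leading digits one at a time, and Lemma \ref{lem:horner} deals with all the remaining digits at once.
\end{rem}

\begin{proof}
We use induction on $n$; the argument also covers $n=1$. Put $D=q-1-j_n$ and suppose that $(A/\fa_n)_D\ne0$. As $Z$ is unipotent, it fixes a nonzero functional $\mu$ on $A_D$ which kills $(\fa_n)_D$. The weight components of $\mu$ have the same properties, so we may assume that $\mu$ has a single weight.

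\smallskip\noindent{\bf Step 1: the digits.}
For a monomial $x^a\in A_D$ and $0\le r\le n-1$ put
\[D_r(a)=\sum_i\lfloor a_i/p^r\rfloor,\qquad \epsilon_r(a)=p^{n-r}-1-j_{n-r}-D_r(a).\]
Then $\epsilon_0(a)=0$. If $\mu(x^a)\ne0$, then $\epsilon_r(a)\ge1$ for $r\ge1$, by induction and \eqref{frobenius}.

Among the monomials with $\mu(x^a)\ne0$, choose one for which $(\epsilon_{n-1}(a),\dots,\epsilon_0(a))$ is lexicographically least, and write $D_r,\epsilon_r$ for its values. Let $l$ be the largest index with $\epsilon_l\ne1$. Thus either $l=0$, or $l\ge1$ and $\epsilon_l\ge2$. Put $Q=p^l$, $o=j_{l+1}$, and
\begin{align*}
s_{n-1}&=D_{n-1}=p-1-\epsilon_{n-1},\\
s_r&=D_r-pD_{r+1}=2p-1-\kappa-\epsilon_r\qquad(l\le r\le n-2),\\
e&=D-QD_l=(\epsilon_l+1)Q-1-o .
\end{align*}
For $u_r\in A_{s_r}$ and $u\in A_e$, define
\[B(u_{n-1},\dots,u_l;u)=\mu\Big(u\prod_{r=l}^{n-1}u_r^{p^r}\Big).\]
This is not identically zero. It is additive in each argument and $p^r$-semilinear in $u_r$.

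When all the arguments are monomials, the value of $D_r(\cdot)$ on the product is at least $D_r$ for every $r\ge l$. One of these inequalities is strict if $u\in\fm^{[Q]}$, or if $u_r\in\fm^{[p]}$ for some $r\le n-2$. By our choice of monomial, $B$ vanishes in those cases.

\smallskip\noindent{\bf Step 2: the digits below $l$.}
Order monomials lexicographically with $x_m>\dots>x_1$. Let $M$ be the largest monomial in $A_e$ such that
\[B'(u_{n-1},\dots,u_l)=B(u_{n-1},\dots,u_l;M)\]
is not identically zero. Elements of $Z$ send $M$ to $M$ plus larger monomials, so $B'$ is $Z$-invariant. We claim that there is an $A$-linear combination $\Theta\in A_e[t]$ of the $\overline{\tau v}$, $v\in\mathcal V_l$, with
\begin{equation}\label{theta}
B(u_{n-1},\dots,u_l;\Theta)=t^{e+o}B'(u_{n-1},\dots,u_l).
\end{equation}

If $l=0$, then $e=o=0$ and we take $\Theta=1$. Let $l\ge1$. Then $2o+m-2\le Q$. Indeed, if $m\kappa\le p-1$ then $2o+m-2\le mo<Q$. Otherwise $n=2$, $Q=p$ and $o=\kappa\ge2$, so $2o+m-2\le m(\kappa-1)+2\le p$.

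Since $M\notin\fm^{[Q]}$, its degree in $x_3,\dots,x_m$ is at least
\[e-2(Q-1)\ge Q+1-o\ge o+m-1 .\]
So Lemma \ref{lem:horner} applies with $M_e=M$. Every monomial of degree $e$ in the ideal $I$ of that lemma lies in $\fm^{[Q]}$ or is larger than $M$. This proves \eqref{theta}.

As $x_m\in\fa_n$, the monomial $M$ does not involve $x_m$. For $l\geq1$ this gives $\epsilon_lQ\le e\le(m-1)(Q-1)$. Hence $\epsilon_r\le m-2$ for all $r\ge l$, and the same is clear for $l=0$.

\smallskip\noindent{\bf Step 3: the remaining digits.}
For $l\le r\le n-2$, the integer $\epsilon_r$ satisfies \eqref{digithyp}. Indeed, if $m\kappa\le p-1$, then
\[2\kappa+\epsilon_r\le2\kappa+m-2\le m\kappa,\qquad 0<4\kappa+\epsilon_r-2\le4\kappa+m-4\le m\kappa .\]
Otherwise $n=2$ and $r=0$, so $\epsilon_r=0$, and \eqref{digithyp} follows from $2\kappa\le p-1$.

We claim that
\begin{equation}\label{factor}
B'(u_{n-1},\dots,u_l)=\prod_{r=l}^{n-1}\nu_r(u_r)^{p^r},
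\end{equation}
where each $\nu_r$ is a nonzero functional with a single weight, $\nu_{n-1}$ is $Z$-invariant, and the other $\nu_r$ satisfy the hypotheses of Lemma \ref{lem:digit}.

This is clear if $l=n-1$. Otherwise, apply the substitution $y_i\mapsto y_i+cy_{i+k}$ to all the arguments of $B'$, and extract the coefficient of $c^{p^l}$. This gives $B'(u_{n-1},\dots,u_{l+1},\delta_ku_l)=0$. So for fixed monomials $u_{n-1},\dots,u_{l+1}$, the linear functional
\[u_l\mapsto B'(u_{n-1},\dots,u_l)^{1/p^l}\]
is zero or satisfies the hypotheses of Lemma \ref{lem:digit}. Since $\mu$ has a single weight, the weight of this functional modulo $p$ does not depend on the fixed monomials. By Lemma \ref{lem:digit}(i),
\[B'=B''(u_{n-1},\dots,u_{l+1})\,\nu_l(u_l)^{p^l}.\]
If $u_l$ is a monomial with $\nu_l(u_l)\ne0$, then $Z$ changes $u_l$ only by terms of higher weight, which $\nu_l$ kills. Hence $B''$ is $Z$-invariant. Repeating the argument with $B''$ proves \eqref{factor}.

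Since $s=s_{n-1}<p$, the space $A_s$ is spanned by powers of linear forms. The scalar multiples of the $Z$-orbit of $x_1$ are dense in $A_1$. Therefore $\nu_{n-1}(x_1^s)\ne0$, and by weight $\nu_{n-1}(g^s)$ is a nonzero multiple of $t^s$.

\smallskip\noindent{\bf Step 4: the contradiction.}
For $l\le r\le n-2$, choose $h_r\in A$ by Lemma \ref{lem:digit}(ii) so that $\nu_r(\gamma h_r)$ is a nonzero multiple of $t^{s_r+\kappa}$. Put
\[\Xi=g^{s_{n-1}P}\,\Theta\prod_{r=l}^{n-2}(\gamma h_r)^{p^r}.\]
By \eqref{theta} and \eqref{factor}, $\mu(\Xi)$ is a nonzero multiple of the power of $t$ with exponent
\[\sum_{r=l}^{n-1}p^rs_r+e+\kappa\sum_{r=l}^{n-2}p^r+o=D+j_n=q-1 .\]

On the other hand $[t^{q-1}]\Xi\in\fa_n$. If $l\le n-2$, then $s_{n-1}=p-2$ and this follows from Lemma \ref{lem:divided}. If $l=n-1$, then $[t^{q-1}]\Xi$ is an $A$-linear combination of polynomials $\overline{\partial_{q-1}h}$, which lie in $\fa_n$ by definition. This contradicts the choice of $\mu$.
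\end{proof}

\section{Restricting invariants to quadratics}\label{sec:lower}

From now on $n\ge2$ and $3\le m<p$. We ask which monomials $x_1^ax_2^b$ can occur in an element of $R^{(n)}$.

\subsection{Rational approximation}

Call an integer $N$ \emph{$d$-admissible} if $N=N_3+\dots+N_m$ with $\binom d{N_i}\not\equiv0\pmod p$ for all $i$.

\begin{Lemma}\label{lem:pade}
Let $F\in R^{(n)}$ be bihomogeneous. Suppose that $x_1^ax_2^b$ occurs in $F$ with $a<q$, and put $d=a+b$. Then $a$ is even. Moreover, for each $d$-admissible $N$ with $b\le N<q$:
\begin{enumerate}
\item[(i)] if $a+N<q$, then $N\le2b$;
\item[(ii)] there are $K,L\in\kk[z]$ of degree at most $b$, with $K(0)\ne0$, such that
\[K\equiv(1+z)^{N-b}L\pmod{z^{q-a}}.\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Say that a polynomial in the $\xi_i$ is \emph{$q$-invariant} if simultaneous translation by $t$ fixes it modulo $t^q$. Equivalently, it is a polynomial in the differences $\xi_i-\xi_k$ and in the $q$th power of any one of the variables.

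The polynomial $\Phi_F$ of \eqref{roots} is $q$-invariant and homogeneous of degree $(m-2)d+a$. Its coefficient of $(\xi_3\cdots\xi_m)^d$ is $F((X+\xi_1)(X+\xi_2))$. This coefficient is $q$-invariant of degree $a<q$, so it equals $\lambda(\xi_2-\xi_1)^a$. Setting $\xi_1=0$ shows that $\lambda$ is the coefficient of $x_1^ax_2^b$ in $F$, which is nonzero. By symmetry in $\xi_1$ and $\xi_2$, $a$ is even.

For each $i\ge3$, apply to $\Phi_F$ the Hasse derivative of order $d-N_i$ in $\xi_i$. Then set $\xi_3=\dots=\xi_m$. These operations commute with translation. We obtain a $q$-invariant form $\Psi(\xi_1,\xi_2,\xi_3)$ of degree $a+N<2q$. It has degree at most $d$ in each of $\xi_1,\xi_2$, and degree $N$ in $\xi_3$. By admissibility, its coefficient of $\xi_3^N$ is a nonzero multiple of $(\xi_2-\xi_1)^a$. Write
\[\Psi=\Psi_0(\xi_1-\xi_3,\xi_2-\xi_3)+\xi_3^q\,\Psi_1(\xi_1-\xi_3,\xi_2-\xi_3),\]
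and put $G_i(z)=\Psi_i(1,1+z)$.

The form $\Psi_0(\xi_1,\xi_2)=\Psi(\xi_1,\xi_2,0)$ has degree at most $d$ in $\xi_1$, so $(1+z)^{N-b}$ divides $G_0$. Also $\deg G_1\le a+N-q$. Finally
\[G_0-G_1=\Psi(0,z,-1)=z^aK,\qquad\text{with }\deg K\le b\text{ and }K(0)\ne0 .\]
If $a+N<q$, then $G_1=0$. So $(1+z)^{N-b}$ divides $K$, which gives (i).

In general, multiply by $z^{q-a}$ and use $z^q=(1+z)^q-1$. This gives
\[K-z^{q-a}G_1=(1+z)^qK-z^{q-a}G_0 .\]
The left side has degree at most $N$, and the right side is divisible by $(1+z)^{N-b}$. So both equal $(1+z)^{N-b}L$ with $\deg L\le b$, which gives (ii).
\end{proof}

\subsection{Excluded monomials}

For $m\ge5$ define
\[J=\begin{cases}(P-1)/m& m\mid p-1,\\[2pt] \lceil (p-1)/m\rceil\,p^{n-2}& m\nmid p-1,\end{cases}
\qquad b_0=P-1-J .\]
For $m=3,4$ put $b_0=1$. In all cases $0\le b_0<P$.

\begin{Prop}\label{prop:excluded}
If a monomial $x_1^ax_2^b\ne1$ with $b\le b_0$ occurs in an element of $R^{(n)}$, then $a\ge q-P$.
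\end{Prop}

\begin{proof}
We may take the element $F$ to be bihomogeneous. Suppose that $a<q-P$. Put $c=q-a>P$ and $d=a+b<q$. Lemma \ref{lem:pade}(ii) with $N=d$ gives a rational function
\[\Omega=\frac{K}{(1+z)^aL}\equiv1\pmod{z^c},\qquad \deg K,\deg L\le b .\]

\smallskip\noindent{\bf Case 1: $\Omega$ is a $q$th power in $\kk(z)$.}
The order of $\Omega$ at $z=-1$ is then a multiple of $q$ in the interval $[-d,b-a]$. So it is zero, and $a\le b$.

If $m\le4$, then $b\le1$ and $a$ is even, so $F$ is a multiple of $x_2$. This is impossible, since $\partial_1x_2=3x_3$. If $m\ge5$, then $p\ge7$ and $N=3d$ is admissible. Here $a+N\le7b<q$, so Lemma \ref{lem:pade}(i) gives $3d\le2b$, which is absurd.

\smallskip\noindent{\bf Case 2: $\Omega=\omega^{p^l}$, where $l<n$ and $\omega$ is not a $p$th power.}
Put $b'=\lfloor b/p^l\rfloor$. Away from $-1$ and $\infty$, the function $\omega$ has at most $b'$ zeros and at most $b'$ poles. The nonzero differential $\mathrm d\omega/\omega$ on $\mathbb P^1$ thus has at most $2b'+2$ poles, all simple. Hence it has at most $2b'$ zeros, counted with multiplicity. It vanishes at $z=0$ to order at least $c/p^l-1$, so
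\begin{equation}\label{mason}
c\le p^l(2b'+1).
\end{equation}
Since $b<P<c$, this forces $l\le n-2$. If $m\le4$, it gives $c\le\max(3,p^l)\le P$, a contradiction. So assume $m\ge5$.

We next check that
\begin{equation}\label{numerical}
p^l(mb'+m-2)<(m-1)P .
\end{equation}
If $m\nmid p-1$, then $p^l$ divides $P-J$ and $mJ\ge P$. Hence $mp^l(b'+1)\le m(P-J)\le(m-1)P$. If $m\mid p-1$, then $mp^lb'\le mb_0<(m-1)P$. As $(m-1)P/p^l\equiv-1\pmod m$, it follows that $mb'+m-1\le(m-1)P/p^l$. In both cases \eqref{numerical} holds.

Write $d=q-P+d'$, so that $d'=P-c+b<P$. By \eqref{mason}, $d'\ge P-p^l(b'+1)\ge0$. By \eqref{mason} and \eqref{numerical},
\begin{align*}
(m-2)d'-(2b-P)&=(m-1)P-(m-2)c+(m-4)b\\
&\ge(m-1)P-p^l(mb'+m-2)>0 .
\end{align*}

Start from $N_3=q-P$ and $N_4=\dots=N_m=0$. To each $N_i$ add, one at a time, the powers of $p$ which make up the base $p$ expansion of $d'$. By Lucas' theorem this produces admissible integers $N=q-P+N'$, where $N'$ rises from $0$ to $(m-2)d'$ in steps of at most $p^{n-2}$. Take the first $N'$ exceeding $2b-P$. Since $b<P-J$ and $J\ge p^{n-2}$, it satisfies
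\[2b-P<N'<P .\]

Apply Lemma \ref{lem:pade}(ii) to this $N$ and multiply by $(1+z)^P$. As $c\ge P+1$, we obtain new polynomials $K,L$ of degree at most $b$, with $K(0)\neq0$ and
\[(1+z^P)K\equiv(1+z)^{N'-b}L\pmod{z^{P+1}}.\]
If $N'<b$, multiply both sides by $(1+z)^{b-N'}$. In either case the congruence takes the form $(1+z^P)K_1\equiv L_1$, where $K_1$ and $L_1$ are polynomials of degree at most $\max(N',2b-N')<P$, and $K_1(0)\ne0$. Comparing coefficients of $z^P$ gives a contradiction.
\end{proof}

\section{Applications to Noether numbers}\label{sec:apps}

\subsection{An indecomposable transfer}

\begin{Prop}\label{prop:lower}
The invariant $\Tr^E(x_0^{q-1}x_1^{q-P-1}x_2^{b_0})$ does not lie in $(R^E_+)^2$. Consequently $\beta_m$ and the top degree of $R/\mathcal H$ are at least $2q-P-2+b_0$.
\end{Prop}

\begin{proof}
Let $\pi:R\to\kk[x_1,x_2]/(x_2^{b_0+1})$ be the quotient map which kills $x_0,x_3,\dots,x_m$. Let $F\in R^E$ be homogeneous of degree $d>0$, and let $x_1^ax_2^b$ occur in $\pi(F)$. We claim that
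\begin{equation}\label{parity}
a\ge q-P,\qquad\text{and}\qquad a\ge q\ \text{ if $a$ is odd.}
\end{equation}

The remainder of $F$ on division by $N_E(x_0)$, as a polynomial in $x_0$, is invariant and has the same image under $\pi$. So we may assume that $F$ has degree less than $q$ in $x_0$. Write $\ini(F)=x_0^iG$ with $\bar G\ne0$. Then $\overline{\partial_i\ini(F)}=x_1^i\bar G\ne0$. Since $\ini(F)\in R^{(n)}$ and $i<q$, we must have $i=0$. Thus $\ini(F)$ contains a monomial of $A_d$, and so has weight at least $d$.

The monomial $x_1^ax_2^b$ has weight $d+b<d+q-P$. By Lemma \ref{lem:components} it occurs in an element of $R^{(n)}$. Now \eqref{parity} follows from Proposition \ref{prop:excluded} and the first assertion of Lemma \ref{lem:pade}.

By \eqref{parity}, every odd exponent of $x_1$ occurring in $\pi((R^E_+)^2)$ is at least $2q-P$. On the other hand, the image of our transfer is
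\[\sum_{\alpha\in E}(\alpha x_1+\alpha^2x_2)^{q-1}(x_1+2\alpha x_2)^{q-P-1}x_2^{b_0}
=\Big(\sum_{\alpha\in E}\alpha^{q-1}\Big)\,x_1^{2q-P-2}x_2^{b_0}.\]
This is nonzero by \eqref{powersums}, and $2q-P-2$ is odd. So the transfer is not in $(R^E_+)^2$. Since $\Tr^E(\mathcal H)\subseteq(R^E_+)^2$, the monomial $x_0^{q-1}x_1^{q-P-1}x_2^{b_0}$ is not in $\mathcal H$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound in Proposition \ref{prop:lower} is $2q-P-1$ for $m=3,4$, and $2q-3-J$ for $m\ge5$. These are the lower bounds required in all three parts.

(i) The ideal $\fh$ contains $x_1^{q-P}=([t^{p-1}]g^{p-1})^P\in\fa_n$. For $m=3$, the invariants $x_3$ and $x_2^2-3x_1x_3$ show that $x_3,x_2^2\in\fh$. For $m=4$ we use the classical seminvariants of the quartic:
\begin{gather*}
x_4,\qquad 3x_3^2-8x_2x_4,\qquad x_2^2-3x_1x_3+12x_0x_4,\\
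2x_2^3-9x_1x_2x_3+27x_1^2x_4+27x_0x_3^2-72x_0x_2x_4 .
\end{gather*}
By Proposition \ref{prop:reduction}(i), and since $p\ge5$, the ideal $\fh$ contains $x_4$, $x_3^2$, $x_2^2-3x_1x_3$ and $x_1x_2x_3$.

In both cases $A/\fh$ is spanned by $x_2x_3$ and the monomials $x_1^i$, $x_1^ix_2$, $x_1^ix_3$ with $i<q-P$. Thus $A_{q-P+1}\subseteq\fh$, and Proposition \ref{prop:reduction}(iii) gives the upper bound $2q-P-1$.

(ii), (iii) Take $\kappa=\lceil(p-1)/m\rceil$ if $n=2$, and $\kappa=\lfloor(p-1)/m\rfloor$ if $n>2$. Then \eqref{hyp} holds. Propositions \ref{prop:upper} and \ref{prop:reduction} give the upper bound
\[2q-3-j_n=2q-3-\kappa(1+p+\dots+p^{n-2}).\]
This proves (iii). If $n=2$ or $m\mid p-1$, then $j_n=J=\lceil(P-1)/m\rceil$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
For $m\le2$ we have $\beta_m=q$ by \cite{CSW}. Together with Theorem \ref{thm:main}(i), this settles $p\le5$. Let $p\ge7$ and put $j=1+p+\dots+p^{n-2}$. Since $j\le P-2$, we have $\beta_m\le 2q-P-1\le2q-3-j$ for $m\le4$. Parts (ii) and (iii) of Theorem \ref{thm:main} give $\beta_m\le2q-3-j$ for $5\le m<p$, with equality for $m=p-1$.
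\end{proof}

\end{document}
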